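\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\pn}{\mathrm{pn}}
\newcommand{\EV}{\mathrm{EV}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title{On Gallai's Conjecture for general graphs:\\ the bound $3n/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The path number of a graph is the least number of paths into which its edges can be partitioned.
Gallai (1966) conjectured that it is at most $\lceil n/2\rceil$ for every connected graph on $n$ vertices.
The best published bound for all connected graphs is $\lfloor 2n/3\rfloor$, due to Yan (1998) and to Dean and Kouider (2000).
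We prove that the path number is at most $3n/5$ for every graph in which no component is a triangle.
This is best possible, as disjoint copies of $K_5$ show.
Moreover, every connected graph with $g$ vertices of even degree has path number at most $n/2+g/10+2/5$.
Our technique reserves one path, which turns the cycles created by Lov\'asz's construction into paths and can do so at two distant places of the graph at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple.
A \emph{path decomposition} of a graph $G$ is a family of edge-disjoint paths covering $E(G)$.
The smallest size of such a family is the \emph{path number} $\pn(G)$.
We study the following conjecture (see~\cite{Lovasz}).

\begin{conjecture}[Gallai, 1966]\label{conj:gallai}
Every connected graph $G$ on $n$ vertices satisfies $\pn(G)\le\lceil n/2\rceil$.
\end{conjecture}

We call a vertex \emph{even} or \emph{odd} according to its degree, and write $\EV(G)$ for the subgraph induced by the even vertices.
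The first result on Conjecture~\ref{conj:gallai} is due to Lov\'asz~\cite{Lovasz}.

\begin{theorem}[Lov\'asz, 1968]\label{thm:lovasz}
If a graph $G$ on $n$ vertices has at most one even vertex, then $\pn(G)\le\lfloor n/2\rfloor$.
\end{theorem}

This was extended by Pyber~\cite{Pyber}, by Fan~\cite{Fan}, and by Botler and Sambinelli~\cite{BS}.
Following~\cite{BS}, we say that $G$ is a \emph{SET graph} if $\EV(G)$ is a triangle and every odd vertex has at least two even neighbors.
Thus every vertex of a SET graph has two or three even neighbors.

\begin{theorem}[Botler and Sambinelli, 2021]\label{thm:BS}
Let $G$ be a connected graph on $n$ vertices with $\Delta(\EV(G))\le3$.
Then $\pn(G)\le\lfloor n/2\rfloor$ or $G$ is a SET graph.
\end{theorem}

Conjecture~\ref{conj:gallai} is also known for graphs of treewidth at most~$3$~\cite{BSCL}, of maximum degree at most~$5$~\cite{BP}, and of order at most~$11$~\cite{BCS}, and for planar~\cite{BBB} and $K_5$-minor-free graphs~\cite{ZLH}.
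It holds asymptotically for graphs of linear minimum degree~\cite{GGKO}.

Much less is known without a structural hypothesis.
Donald~\cite{Donald} proved that $\pn(G)\le 3n/4$ for every graph, and Yan~\cite{Yan} and Dean and Kouider~\cite{DK} improved this to $2n/3$.
Disjoint triangles attain the latter bound, which has remained the best published one even for connected graphs.
The bound $3n/5$ was obtained for triangle-free graphs by Chu, Fan and Zhou~\cite{CFZ}, and for Eulerian graphs whose triangles are far apart by Chu and Wang~\cite{CW}.
Our main result shows that triangle components are the only obstruction to it.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices in which no component is a triangle.
Then $\pn(G)\le 3n/5$.
\end{theorem}

Equality holds whenever every component is $K_5$ or $K_5$ minus an edge.
We deduce Theorem~\ref{thm:main} from a result in which only even vertices cost more than Conjecture~\ref{conj:gallai} allows.
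A \emph{leaf} is a vertex of degree~$1$, and $\mu(G)$ is the number of non-isolated vertices of $\EV(G)$.

\begin{theorem}\label{thm:leaf}
If $G$ is a connected graph on $n$ vertices that has a leaf, then $\pn(G)\le n/2+\mu(G)/10$.
\end{theorem}

Attaching a leaf to an even vertex (or using Theorem~\ref{thm:lovasz} if there is none), we obtain
\begin{equation}\label{eq:connected}
\pn(G)\le \frac n2+\frac g{10}+\frac25
\end{equation}
for every connected graph with $n$ vertices, $g$ of them even.

Our starting point is the scheme of~\cite{Lovasz,Donald,DK}.
One deletes the edges from a vertex $x$ to its even neighbors, decomposes the rest, and restores the edges by Lov\'asz's construction.
This closes some paths into cycles through $x$, and earlier arguments spend one extra path on every few cycles (every six, in~\cite{CW}).
We show that one extra path suffices for all of them.
To reach $3n/5$ we make one path serve two vertices, each with at least four even neighbors, however far apart they are.
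Deleting this path and the two stars may disconnect the graph, and much of the work goes into showing that the new components cost nothing.
The idea of deleting a path and then repairing exceptional components comes from the reducing subgraphs of Botler, Sambinelli, Coelho and Lee~\cite{BSCL}.

The paper is arranged as follows.
Section~\ref{sec:absorbing} introduces absorbing paths, and Section~\ref{sec:clearing} deals with the components created by deleting stars.
Theorems~\ref{thm:leaf} and~\ref{thm:main} are proved in Sections~\ref{sec:leaf} and~\ref{sec:main}, respectively.
Section~\ref{sec:conclusion} contains concluding remarks.

\subsection*{Notation}

We write $|G|$ for the number of vertices of $G$.
For a vertex, a vertex set or a path $S$, the set $N[S]$ consists of the vertices of $S$ and their neighbors.
Deleting edges never deletes vertices.

A path may be \emph{trivial}, that is, a single vertex.
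Every path has two \emph{ends}, and a trivial path has both at the same vertex.
A vertex is an \emph{end vertex} of a family of paths if some member has an end there.
A \emph{decomposition} of $G$ is a family of edge-disjoint paths and cycles covering $E(G)$.
Trivial paths count towards its size, but may always be discarded.
We often use the fact that every odd vertex of $G$ is an end vertex of every decomposition of $G$.

\section{Absorbing paths}\label{sec:absorbing}

We first recall Lov\'asz's construction~\cite{Lovasz}.
Let $\cP$ be a family of edge-disjoint paths and let $v$ be a vertex.
For each end vertex $z\ne v$ of $\cP$, fix a path $P_z\in\cP$ with an end at $z$.
If $P_z$ contains $v$, let $f(z)$ be the vertex that precedes $v$ when $P_z$ is traversed from $z$.
The edge $vf(z)$ determines both the path and its end, so $f$ is injective.

Let $vu$ be an edge not used by $\cP$.
The \emph{chain of $u$ at $v$} is the maximal sequence $u=z_0,z_1,\dots,z_m$ with $z_{i+1}=f(z_i)$.
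Since $u$ is not in the image of $f$, a chain has no repeated vertex, and chains of different vertices $u$ are disjoint.
The chain is \emph{open} if $z_m$ is an end vertex of $\cP$, in which case $v\notin V(P_{z_m})$.
Otherwise it is \emph{stuck at} $z_m$.

To \emph{switch} the chain is to replace $vz_{i+1}$ by $vz_i$ in $P_{z_i}$, for each $i<m$.
Each replacement gives a path on the same vertex set, with an end moved from $z_i$ to $z_{i+1}$.
Replacements at the two ends of one path act on different sides of $v$ and do not interfere.
After switching, the family uses $vu$ in place of $vz_m$, and one end has moved from $u$ to $z_m$ (nothing changes if $m=0$).
If the chain is open, we may \emph{complete} it, that is, switch it and then extend $P_{z_m}$ by $z_mv$.
The net effect is to add the edge $vu$ and to move one end from $u$ to $v$.

\begin{lemma}[Lov\'asz]\label{lem:star}
Let $G'$ be obtained from $G$ by deleting $k$ edges at a vertex $v$, and suppose that every neighbor of $v$ in $G$ is odd in $G'$.
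Then every decomposition of $G'$ yields a decomposition of $G$ of the same size, with the same cycles and at most $\lfloor k/2\rfloor$ new ones, all containing $v$.
\end{lemma}

\begin{proof}
Every neighbor of $v$ is an end vertex, so the chains of the $k$ deleted edges are open.
Complete them simultaneously.
A path becomes a cycle exactly when it is extended at both ends, and this uses two chains.
\end{proof}

A \emph{system} is a triple $(\cP,\cC,Q)$, where $\cP$ is a family of paths, $\cC$ is a family of cycles, $Q$ is a path, and all of these are edge-disjoint.
Its size is $|\cP|+|\cC|+1$.
The edges of the members of $\cP\cup\cC$ are called \emph{outer}.
A \emph{gap} is a vertex of $Q$ that is incident with an outer edge but is not an end vertex of $\cP$.
To \emph{absorb} a cycle $C\in\cC$ is to pass to a system $(\cP',\cC-C,Q')$ with the same edges, the same size, and no new gap.

Once $Q$ is given a direction, a vertex $v$ of $Q$ splits it into a path $Q_1$ ending at $v$ and a path $Q_2$ starting at $v$.
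A cycle $C$ is \emph{available at $v$} if $V(C)\cap V(Q_2)=\{v\}$.
The next lemma counts disjoint chains in the manner of Fan~\cite[Lemma~3.4]{Fan}.

\begin{lemma}\label{lem:absorb}
Suppose that $j\ge1$ cycles of $\cC$ are available at $v$, and that fewer than $2j$ gaps are joined to $v$ by outer edges.
Then one of these cycles can be absorbed so that $Q'=Q_1$, or $Q'=Q_1+vz$ for a vertex $z$ that is not a gap of the new system.
\end{lemma}

\begin{proof}
Let $C$ be available at $v$, let $vu$ be an edge of $C$, and consider the chain of $u$ at $v$ with respect to $\cP$.
Note that $P=(C-vu)+Q_2$ is a path with an end at $u$.

If the chain is open, complete it, add $P$ to $\cP$, and put $Q'=Q_1$.
If it is stuck at a vertex $z\notin V(Q_1)$, switch it, add $P$ to $\cP$, and put $Q'=Q_1+vz$; now $z$ is an end vertex.
In both cases $P$ makes up for any end that $u$ has lost, so every end vertex remains one.
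The only vertex of $Q_1$ that can meet a newly outer edge is $v$, which already lay on $C$.
Hence no gap is created, and $C$ is absorbed.

In the remaining case the chain is stuck at a vertex of $Q_1$, which is a gap joined to $v$ by an outer edge.
The $j$ cycles give $2j$ disjoint chains, so this does not happen for all of them.
\end{proof}

\begin{lemma}\label{lem:onegap}
If a system $(\cP,\cC,Q)$ has at most one gap and every cycle of $\cC$ meets $Q$, then all cycles can be absorbed.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:absorb} at the last vertex of $Q$ that lies on a cycle of $\cC$.
The other cycles still meet $Q_1$, so we can repeat.
\end{proof}

Taking $Q$ to be trivial already gives two consequences.
The first is tight for Hamilton decompositions of $K_{2q+1}$, and improves the bound of about $7q/6$ in~\cite{CW}.

\begin{corollary}\label{cor:onevertex}
\begin{enumerate}[(i)]
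\item The union of $q$ edge-disjoint cycles with a common vertex has path number at most $q+1$.
\item If a graph $G$ on $n$ vertices has a vertex $x$ such that $N[x]$ contains all even vertices, then $\pn(G)\le\lfloor n/2\rfloor+1$.
In particular, $G$ satisfies the bound of Conjecture~\ref{conj:gallai} if $n$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (i) is Lemma~\ref{lem:onegap} with $\cP=\emptyset$.
For (ii), delete the edges from $x$ to its even neighbors, and apply Theorem~\ref{thm:lovasz}, Lemma~\ref{lem:star} and Lemma~\ref{lem:onegap}.
\end{proof}

\subsection{Paths with many gaps}

A path joining two distant vertices may have many gaps.
A chain that is stuck at a gap can sometimes be rescued by rotating $Q$, as in P\'osa~\cite{Posa}.

\begin{lemma}\label{lem:rescue}
Let $C\in\cC$ be available at $v$.
Suppose that, for every gap $h\ne v$ on $Q_1$, the next vertex $h^+$ of $Q_1$ is joined to no gap by an outer edge.
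Then $C$ can be absorbed so that $Q'$ is one of $Q_1$ and $Q_1-hh^++vh$ (for some gap $h$), possibly extended by one edge at its last vertex.
\end{lemma}

\begin{proof}
Let $vu$ be an edge of $C$.
By the proof of Lemma~\ref{lem:absorb}, we may assume that the chain of $u$ is stuck at a gap $h$ on $Q_1$.
Switch it, and add $(C-vu)+Q_2$ to $\cP$.
Now $h$ is an end vertex, all earlier end vertices remain so, and the edge $vh$ is unused.
Since $vh$ was outer, $h^+\ne v$.

Put $Q^*=Q_1-hh^++vh$.
This is a path whose last vertex is $h^+$, and the only unused edge is now $hh^+$.
Consider the chain of $h$ at $h^+$.
If it is open, complete it and put $Q'=Q^*$.
Otherwise it is stuck at a vertex $w\ne h$.
The edge $h^+w$ was outer in the original system, since $h^+\notin V(Q_2)$, and $w$ was not an end vertex there.
By hypothesis $w$ was not a gap, so $w\notin V(Q^*)$.
Switch the chain and put $Q'=Q^*+h^+w$.

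Only $h$ has lost an end in this last step, and $h$ was a gap originally.
The vertex $h^+$ has either become an end vertex or already had an outer edge.
Thus no gap is created.
\end{proof}

We call a path $Q$ of $G$ \emph{taut} if it is induced and, whenever a vertex has at least three neighbors on $Q$, these are three consecutive vertices of $Q$.
Every shortest path is taut.

\begin{lemma}\label{lem:taut}
Let $(\cP,\cC,Q)$ be a system in $G$, where $Q=v_0\cdots v_L$ is taut, $L\ge1$, and neither $v_0$ nor $v_L$ is a gap.
Let $\cC$ be partitioned into families $\cC_0$, $\cC_L$ and $\cC_*$, whose cycles contain $v_0$, contain $v_L$, and meet $Q$, respectively.
Suppose that
\begin{enumerate}[(a)]
\item $|\cC_0|\le4$, with $|\cC_0|\le3$ if $v_1$ is a gap, and likewise for $\cC_L$ and $v_{L-1}$; and
\item $|\cC_*|+t\le2$, where $t$ is the number of families among $\cC_0,\cC_L$ that have at least two cycles.
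\end{enumerate}
Then all cycles can be absorbed.
\end{lemma}

\begin{proof}
Let $Q_0$ be the initial path, drawn with $v_0$ on the left.
All gaps are, and will remain, internal vertices of $Q_0$.
As long as $Q$ contains $Q_0$, no outer edge joins two vertices of $Q_0$.

We first absorb all of $\cC_0$ if $|\cC_0|\le1$, and all but one of its cycles otherwise.
Direct $Q$ to the left.
Throughout this stage $Q$ contains $Q_0$ and continues beyond $v_0$ through vertices $u_1,\dots,u_i$, where $i$ is at most the number of cycles absorbed so far.
If a remaining cycle of $\cC_0$ avoids $u_1,\dots,u_i$, then Lemma~\ref{lem:absorb} applies at $v_0$.
This covers the case $|\cC_0|=1$.
So suppose that at least two cycles remain and that each meets $\{u_1,\dots,u_i\}$.
By~(a), we have $i\le2$.

If $i=1$, then two cycles are available at $u_1$.
This vertex is adjacent to at most three gaps, so Lemma~\ref{lem:absorb} applies.
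If $i=2$, then $\cC_0$ had four cycles, and so $v_1$ is not a gap.
As $u_1$ is adjacent to $v_0$, tautness shows that $u_1$ is adjacent to at most one gap.
If a remaining cycle avoids $u_2$, it is available at $u_1$ and Lemma~\ref{lem:absorb} applies there.
Otherwise two cycles are available at $u_2$, which is adjacent to at most three gaps, and Lemma~\ref{lem:absorb} applies at $u_2$.

Treat $\cC_L$ in the same way on the right.
By~(b), at most two cycles now remain, and each meets $Q_0\subseteq Q$.
If any remain, direct $Q$ to the left and let $v$ be its last vertex on a remaining cycle.
Each gap $v_j$ is followed by $v_{j-1}$, which has no outer edge to a gap.
Thus Lemma~\ref{lem:rescue} absorbs a cycle through $v$.
The other cycle, if there is one, still meets the new path $Q'$.

Direct $Q'$ to the right, that is, towards the end that was not modified.
We check the hypothesis of Lemma~\ref{lem:rescue} once more.
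If no rotation took place, each gap $v_j$ is followed by $v_{j+1}$, which has no outer edge to a gap.
Suppose that a rotation took place at $h=v_i$.
Then $v$ is not on $Q_0$, since it was joined to $h$ by an outer edge.
So $Q'$ visits the vertices of $Q_0$ in the order
\[
v_{i-1},v_{i-2},\dots,v_0,\quad v_i,v_{i+1},\dots,v_L,
\]
and $v_{i-1}v_i$ is the only outer edge between them.
A gap $v_j$ is followed by $v_{j-1}$ if $j<i$, and by $v_{j+1}$ if $j\ge i$.
This next vertex is neither $v_{i-1}$ nor $v_i$, so it has no outer edge to a gap.
Hence Lemma~\ref{lem:rescue} absorbs the last cycle, at the last vertex of $Q'$ that lies on it.
\end{proof}

\section{Clearing vertices}\label{sec:clearing}

To \emph{clear} a vertex $c$ is to delete the edges joining it to its even neighbors.
These neighbors become odd, and we say that $c$ \emph{captures} them.

Let $X=(c_1,\dots,c_j)$ be an ordered independent set in a graph $F$; we call its elements \emph{centers}.
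Let $F^X$ be the graph obtained by clearing $c_1,\dots,c_j$ in this order, and let $k_i$ be the number of vertices captured by $c_i$.
Thus $c_i$ captures its even neighbors that are not adjacent to an earlier center.
In $F^X$ no center has an even neighbor.
Consequently, $\EV(F^X)$ is the subgraph induced by the even vertices of $F$ outside $N[X]$, together with some isolated centers.
In particular, neither the numbers $k_i$ nor $\mu(F^X)$ depend on the parities of the centers.

An \emph{$X$-decomposition} of $F$ is a decomposition in which each cycle is assigned to a center that it contains, with at most $\lfloor k_i/2\rfloor$ cycles assigned to $c_i$.
Put
\[
b(F,X)=\frac{|F|}2+\frac{\mu(F^X)}{10}.
\]
The graph $F^X$ may have many components without leaves, and Theorem~\ref{thm:leaf} says nothing about these.
The next lemma shows that they do no harm.

\begin{lemma}\label{lem:clearing}
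Let $X$ be an ordered independent set in a connected graph $F$.
Assume that Theorem~\ref{thm:leaf} holds for all graphs $G$ with $\mu(G)\le\mu(F^X)$.
\begin{enumerate}[(i)]
\item $F$ has an $X$-decomposition of size at most $b(F,X)+1/2$.
\item $F$ has an $X$-decomposition of size at most $b(F,X)$ if $F^X$ is disconnected, if $F^X$ has a leaf, or if $\Delta(\EV(F^X))\le3$ and $F^X$ is not a SET graph.
\end{enumerate}
\end{lemma}

Note that (ii) applies whenever $F$ has a leaf, since this vertex is a leaf or an isolated vertex of $F^X$.

\begin{proof}
We use induction on $j+\sum_i k_i$.
If $F$ has no even vertex, then (i) follows from Theorem~\ref{thm:lovasz}.
Otherwise, attach a leaf to an even vertex of $F$.
This increases neither the $k_i$ nor $\mu(F^X)$, so (i) follows from (ii) for the new graph.
It remains to prove (ii).

If $j=0$, we apply Theorem~\ref{thm:leaf} or Theorem~\ref{thm:BS}.
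Let $j\ge1$, put $c=c_1$, and let $F_1$ be obtained from $F$ by clearing $c$.
If $F_1$ is connected, apply the induction hypothesis to $(F_1,X-c)$ and then use Lemma~\ref{lem:star}.

So let $K$ be a component of $F_1$ that does not contain $c$.
Let $X_K$ be the part of $X$ in $K$, and put $b_K=b(K,X_K)$.
Let $Y$ be the set of neighbors of $c$ in $K$, and put $t=|Y|\ge1$.
The vertices of $Y$ are odd in $K$, and the $t$ edges from $c$ to $Y$ are the only edges of $F$ that leave $K$.
If $V(F)=V(K)\cup\{c\}$, then $b(F,X)=b_K+1/2$, and we conclude by (i) for $K$ and Lemma~\ref{lem:star}.
Hence we may assume that $c$ has a neighbor outside $K$.
Put $s=1$ if $t$ is odd, and $s=2$ if $t$ is even.

We first decompose $K$ together with the edges from $c$ to $Y$.
Given an $X_K$-decomposition of $K$, we choose one end at each vertex of $Y$ and extend it to $c$.
This creates at most $\lfloor t/2\rfloor$ cycles, all through $c$, and the number of paths extended exactly once has the parity of $t$.
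We claim that this can be done with a decomposition of size at most $b_K+s/2$, in such a way that at least $s$ paths are extended exactly once.

For odd $t$ this follows from (i).
For even $t$, fix $y\in Y$, attach two leaves to $y$, apply (ii), and delete the leaves.
This gives an $X_K$-decomposition of $K$ of size at most $b_K+1$ with at least three ends at $y$.
Choose the ends at the vertices of $Y-y$ arbitrarily.
If some path has an end at $y$ and its other end has not been chosen, choose this end at $y$.
Otherwise three distinct paths end at $y$, each with its other end chosen, and we choose any end at $y$.
In both cases some path is extended exactly once, and by parity at least two are.
This proves the claim.
Let $P_1,\dots,P_s$ be resulting paths that end at $c$.

Next, let $F^*$ be obtained from $F-V(K)$ by attaching $s$ leaves to $c$, and let $X^*=X-X_K$.
The graph $F^*$ is connected, $c$ captures $k_1-t$ vertices in it, and
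\[
b(F^*,X^*)=b(F,X)-b_K+s/2.
\]
By induction, $F^*$ has an $X^*$-decomposition $\D$ of at most this size.
Our two decompositions have at most $b(F,X)+s$ members in total, so it suffices to save $s$ members while removing the new leaves.
Note that $P_1,\dots,P_s$ meet $F^*$ only in $c$.

If the $s$ new edges lie on distinct paths of $\D$, replace them by $P_1,\dots,P_s$.
This saves $s$ members.
Otherwise $s=2$ and the two new edges form a path of $\D$, which we discard.
Some other member $D$ of $\D$ contains $c$.
If $D$ is a path, split it at $c$ into two possibly trivial paths.
If $D$ is a cycle, split it into an edge $cu$ and the path $D-cu$.
Attaching $P_1$ to one piece and $P_2$ to the other saves a second member.
Finally, at most $\lfloor t/2\rfloor+\lfloor(k_1-t)/2\rfloor\le\lfloor k_1/2\rfloor$ cycles are assigned to $c$, so we have an $X$-decomposition of $F$.
\end{proof}

\section{Graphs with a leaf}\label{sec:leaf}

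In this section we prove Theorem~\ref{thm:leaf}.
We reserve a path and clear some of its vertices.
The path costs~$1$, which is paid for either by ten vertices counted by $\mu$, or by five such vertices and the leaf.

\begin{proof}[Proof of Theorem~\ref{thm:leaf}]
Let $G$ be a counterexample with $\mu(G)$ minimum, and let $\ell$ be a leaf of $G$.
For an even vertex $x$, write $M[x]$ for its closed neighborhood in $\EV(G)$, and call $x$ \emph{heavy} if $|M[x]|\ge5$.
A SET graph has no leaf, so by Theorem~\ref{thm:BS} there is a heavy vertex.

We consider pairs $(Q,X)$ of the following kind.
The path $Q$ is induced in $G$, the ordered set $X\subseteq V(Q)$ consists of non-isolated vertices of $\EV(G)$, and each end of $Q$ lies in $X\cup\{\ell\}$.
For such a pair, put $H=G-E(Q)$, in which $X$ is independent.
Let $W$ consist of $X$ and the vertices captured when $X$ is cleared in $H$.
Captured vertices are not on $Q$, so they are even in $G$.
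Apart from isolated vertices, $\EV(H^X)$ is a subgraph of $\EV(G)-W$.
Therefore
\begin{equation}\label{eq:mu}
\mu(H^X)\le\mu(G)-|W|.
\end{equation}
We call $(Q,X)$ a \emph{reduction} if the following hold.
\begin{enumerate}[(R1)]
\item Either $|W|\ge10$, or $|W|\ge5$ and $\ell$ is an end of $Q$.
\item Every vertex of degree at least $4$ in $\EV(H^X)$ lies in the component of $H$ that contains $\ell$.
\item Whenever $Q$ is added to an $X$-decomposition of a union of components of $H$ containing $X$, all cycles of the resulting system can be absorbed.
\end{enumerate}
In (R3), every gap is even in $H$ and has an edge there.
So, if $Q$ is nontrivial, every gap is an internal vertex of $Q$ that is even in $G$.
By Lemma~\ref{lem:onegap}, (R3) holds whenever $Q$ has length at most~$2$.

\begin{claim}\label{cl:none}
There is no reduction.
\end{claim}

\begin{proof}
Suppose that $(Q,X)$ is one.
Set aside the components of $H$ that are SET graphs and contain no center.
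Let $F$ be any other component with at least one edge.
If $F$ contains $\ell$, then it has a leaf.
If not, then $\Delta(\EV(F^X))\le3$ by (R2), where only the centers in $F$ are cleared.
Moreover, $F^X$ is not a SET graph, since a center has no even neighbor in it.
By~\eqref{eq:mu} and the choice of $G$, Lemma~\ref{lem:clearing}(ii) applies to $F$ in both cases.
Take the union of the resulting decompositions, add $Q$, and absorb all cycles by (R3).

We now add the components set aside, one at a time, using at most $|F|/2$ further paths for each component $F$.
Since $G$ is connected, $F$ contains a vertex $w$ of $Q$.
Clearing $w$ in $F$ deletes two or three edges and leaves exactly one even vertex.
By Theorem~\ref{thm:lovasz} and Lemma~\ref{lem:star}, $F$ has a decomposition of size at most $|F|/2$ with at most one cycle $C$, and $w\in V(C)$ if $C$ exists.
In that case, take a nontrivial path $P$ through $w$ from the decomposition built so far.
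It meets $F$ only in vertices of $Q$, no two of which are adjacent in $F$.
Let $p$ be the first vertex of $P$ on $C$, and let $pu$ be an edge of $C$.
Then $u\notin V(P)$.
Split $P$ at $p$, and attach $C-pu$ to the first piece and $pu$ to the second.
This replaces $P$ and $C$ by two paths.

Let $n'$ be the number of non-isolated vertices of $H$.
We have shown that
\[
\pn(G)\le \frac{n'}2+\frac{\mu(G)-|W|}{10}+1 .
\]
If $\ell$ is an end of $Q$, then $n'\le n-1$.
So (R1) gives $\pn(G)\le n/2+\mu(G)/10$, a contradiction.
\end{proof}

If $|M[x]|\ge10$ for some even vertex $x$, then the trivial path at $x$, with $X=(x)$, is a reduction.
Hence every even vertex has at most eight even neighbors.
This gives condition (a) of Lemma~\ref{lem:taut} whenever an end $x$ of $Q$ is a center.
Indeed, $x$ captures at most eight vertices, and at most seven if its neighbor on $Q$ is even.

A \emph{link} is a path whose ends $x,x'$ are heavy and satisfy $|M[x]\cup M[x']|\ge10$.

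\begin{claim}\label{cl:link}
$G$ contains a link.
\end{claim}

\begin{proof}
Suppose not.
Let $Q$ be a shortest path from $\ell$ to the set of heavy vertices.
Let $x$ be its heavy end, and let $y$ be the neighbor of $x$ on $Q$.
Put $X=(x,y)$ if $y$ is even, and $X=(x)$ otherwise.
Then $M[x]\subseteq W$, so (R1) holds.
A vertex $z$ of degree at least $4$ in $\EV(H^X)$ would be heavy, with five vertices of $M[z]$ outside $M[x]$.
Any path from $z$ to $x$ would then be a link, so (R2) holds.
As $y$ is not heavy, at most one cycle is assigned to it.
Thus Lemma~\ref{lem:taut} gives (R3), contrary to Claim~\ref{cl:none}.
\end{proof}

For a link $Q$, let $R(Q)$ be the vertex set of the component of $G-E(Q)$ that contains $\ell$.
Choose a link $Q$ with $|R(Q)|$ maximum and, subject to this, of minimum length.
Let $x$ and $x'$ be its ends, and put $U=M[x]\cup M[x']$.

\begin{claim}\label{cl:taut}
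$Q$ is taut.
\end{claim}

\begin{proof}
Suppose that $Q$ has a chord $pq$.
Replace the subpath from $p$ to $q$ by this chord, obtaining a shorter link $Q^*$.
The replaced subpath joins $p$ to $q$ in $G-E(Q^*)$, so $R(Q^*)\supseteq R(Q)$, a contradiction.

Now suppose that a vertex $w$ has three neighbors $p,r,q$ on $Q$, in this order, with $p$ and $q$ at distance at least $3$ along $Q$.
Then $w\notin V(Q)$.
Replace the subpath from $p$ to $q$ by $pwq$, obtaining a shorter link $Q^*$.
The replaced subpath and the edge $wr$ connect $p$, $q$ and $w$ in $G-E(Q^*)$.
Again $R(Q^*)\supseteq R(Q)$, a contradiction.
\end{proof}

\begin{claim}\label{cl:centers}
We can choose $X$ so that (R1) and (R3) hold, and $W$ contains at least five vertices of $M[x]$ and at least five vertices of $M[x']$.
\end{claim}

\begin{proof}
If $Q$ has length at most $2$, let $X$ consist of all even vertices of $Q$.
Then $U\subseteq W$ and we are done.
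So let $Q=xy\cdots y'x'$ have length at least~$3$.
The first two centers are $x$ and $x'$, in this order.
Let $k$ and $k'$ be the numbers of vertices that they capture.
We then add further centers by two rules, applied in order.
\begin{enumerate}[1.]
\item Add $y'$ if it is even and $k'\le3$.
Say that the end $x'$ is \emph{loaded} if $k'\ge4$, or if $y'$ has been added and captures a vertex.
\item Add $y$ if it is even, unless $k\ge4$ and $x'$ is loaded.
\end{enumerate}

If $k\ge4$, then $W$ contains five vertices of $M[x]$.
If $k\le3$, then $y$ is odd or a center, so $M[x]\subseteq W$.
The same argument applies to $x'$.

We next verify (R1).
If $k'\ge4$, then $x'$ and the vertices that it captures are at least five vertices of $W$ outside $M[x]$, and so $|W|\ge10$.
If $k'\le3$, then $U-y\subseteq W$.
Either $U\subseteq W$, or $y$ is even and is not a center.
In the latter case $x'$ is loaded, so $y'$ captures a vertex, and this vertex lies outside $U$.
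In both cases $|W|\ge|U|\ge10$.

It remains to verify (R3).
Suppose that $y$ is a center and captures at least four vertices.
These vertices and $y$ itself lie outside $M[x']$, so $Q-x$ is a shorter link with $R(Q-x)\supseteq R(Q)$.
This contradicts the choice of $Q$.
Hence at most one cycle is assigned to $y$, and similarly to $y'$.

Apply Lemma~\ref{lem:taut}, where $\cC_0$ and $\cC_L$ consist of the cycles assigned to $x$ and to $x'$, and $\cC_*$ consists of the others.
We have already checked~(a).
The vertices $x'$ and $y'$ together contribute at most $1$ to the sum in~(b), and contribute nothing unless $x'$ is loaded.
The vertices $x$ and $y$ together contribute at most $2$.
They contribute $2$ only if $k\ge4$ and $y$ is a center, in which case $x'$ is not loaded.
So~(b) holds.
\end{proof}

\begin{claim}\label{cl:R2}
With this choice of $X$, condition (R2) holds.
\end{claim}

\begin{proof}
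Suppose that $z$ has degree at least $4$ in $\EV(H^X)$ and lies in a component $K$ of $H$ that avoids $R(Q)$.
Then $z$ is heavy, and five vertices of $M[z]$ lie outside $W$.
By Claim~\ref{cl:centers}, every path from $z$ to $x$ or to $x'$ is a link.

As $G$ is connected, both $K$ and $R(Q)$ meet $Q$.
Let $Z$ be a shortest path in $K$ from $z$ to $V(Q)$, let $r$ be its last vertex, and let $p\in R(Q)\cap V(Q)$.
Then $p\ne r$.
Continue $Z$ from $r$ along $Q$, in the direction away from $p$, until an end of $Q$ is reached.
This gives a link $Q^*$.
It uses no edge of the component of $H$ containing $\ell$, and no edge of $Q$ between $p$ and $r$.
Hence $R(Q^*)\supseteq R(Q)\cup\{r\}$, contrary to the choice of $Q$.
\end{proof}

By Claims~\ref{cl:taut}--\ref{cl:R2}, the pair $(Q,X)$ is a reduction, which contradicts Claim~\ref{cl:none}.
\end{proof}

\section{Graphs with no triangle component}\label{sec:main}

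To prove Theorem~\ref{thm:main}, we must remove the additive constant in~\eqref{eq:connected} for graphs that are almost Eulerian.
We use two known cases of Conjecture~\ref{conj:gallai}.
The first is that of graphs with maximum degree at most~$5$, due to Bonamy and Perrett~\cite{BP}.
The second is that of graphs on $8$ vertices, which is part of the computer verification by Botler, Cano and Sambinelli~\cite{BCS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a counterexample with $n$ minimum.
Then $G$ is connected, $n\ge4$, and, since $\pn(G)$ is an integer,
\begin{equation}\label{eq:counter}
\pn(G)\ge\frac{3n}5+\frac15 .
\end{equation}
Let $O$ be the set of odd vertices.
By~\eqref{eq:connected}, we have $\pn(G)\le 3n/5+(4-|O|)/10$.
Hence $|O|\in\{0,2\}$ and $5\,\pn(G)-3n\in\{1,2\}$, so $n\equiv1$ or $3\pmod 5$.
As $\lceil n/2\rceil\le3n/5$ for $n\ge4$, the two results quoted above give $\Delta(G)\ge6$ and $n\ne8$.
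Thus $n\ge11$.

\begin{claim}
$G$ is $2$-connected.
\end{claim}

\begin{proof}
Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ are connected, have $n_1,n_2\ge2$ vertices, and share only a vertex $v$.
If $v$ is odd in both, then neither is a triangle.
Joining two paths that end at $v$, we get $\pn(G)\le3(n+1)/5-1$, a contradiction.

Otherwise we can label the two sides so that $v$ is even in $G_1$ and $G_2$ is not a triangle.
Attach a leaf to $v$ in $G_1$, apply Theorem~\ref{thm:leaf}, and delete the leaf.
This gives a path decomposition of $G_1$ with at least two ends at $v$, of size at most
\[
\frac{n_1+1}2+\frac{n_1-1}{10}=\frac{3(n_1-1)}5+1 .
\]
Add to it a path decomposition of $G_2$ of size at most $3n_2/5$.
If two of the ends at $v$ belong to a trivial path, discard this path.
Otherwise, split a path of $G_2$ at $v$ and attach the pieces to two paths of $G_1$ that end at $v$.
Either way we save one path, so $\pn(G)\le3n/5$, a contradiction.
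\end{proof}

Call an induced path $Q$ with at most three vertices \emph{good} if
\begin{enumerate}[(i)]
\item $|N[Q]\cup O|\ge9$;
\item at most one vertex of $Q$ is even in $G-E(Q)$; and
\item some vertex of $Q$ has at most one neighbor in $O\setminus V(Q)$.
\end{enumerate}

\begin{claim}\label{cl:nogood}
There is no good path.
\end{claim}

\begin{proof}
Let $Q$ be good, and put $H=G-E(Q)$.
Let $X$ be an ordering of $V(Q)$ that starts with a vertex $c$ as in~(iii).
By~(i), we have $\mu(H^X)\le n-9$.
The vertex $c$ has degree at most $1$ in $H^X$.
So, if $H$ is connected, Lemma~\ref{lem:clearing}(ii) gives an $X$-decomposition of $H$ of size at most $n/2+(n-9)/10$.
If $H$ is disconnected, then by $2$-connectivity $Q$ has a middle vertex $y$ that is isolated in $H$, and $H-y$ is connected.
In this case Lemma~\ref{lem:clearing}(i), applied to $H-y$, gives the same bound.

Add $Q$ to this decomposition.
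By~(ii) there is at most one gap, so Lemma~\ref{lem:onegap} gives $\pn(G)\le3n/5+1/10$, contrary to~\eqref{eq:counter}.
\end{proof}

We finish by finding a good path.
Let $x$ be a vertex of degree at least $6$, and put $S=N[x]\cup O$ and $A=V(G)\setminus S$.
Every vertex of $A$ is even.

Suppose that $|S|\ge9$.
If $x$ has at most one odd neighbor, then the trivial path at $x$ is good.
Otherwise $x$ is even, and an edge from $x$ to an odd neighbor is good.

Suppose that $|S|=8$.
Then either $x$ has degree $7$ and is adjacent to the other odd vertex $b$, or $x$ has degree $6$ and is adjacent to one odd vertex but not to the other, $b$.
As $G-b$ is connected, some neighbor $y\ne b$ of $x$ has a neighbor in $A$.
At most one of $x,y$ is odd, so the edge $xy$ is good.

Finally, suppose that $|S|=7$.
Then $x$ has degree $6$, all odd vertices are adjacent to $x$, and $|A|\ge4$.
There are a neighbor $y$ of $x$ and distinct vertices $z,z'\in A$ such that $z$ is adjacent to $y$, and $z'$ is adjacent to $y$ or to $z$.
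This follows from connectivity if $A$ spans an edge.
Otherwise it holds because at least eight edges join $A$ to the six neighbors of $x$.

The path $xyz$ is induced and satisfies (i) and (ii).
It satisfies (iii) unless $O=\{a,b\}$, the vertex $y$ is even, and $z$ is adjacent to both $a$ and $b$.
In that case, $xaz$ is good if $z'$ is adjacent to $z$ or to $a$, and $xyz'$ is good otherwise.
This contradicts Claim~\ref{cl:nogood} and completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Conjecture~\ref{conj:gallai} remains open, and it is no easier asymptotically.
Suppose that all connected graphs on $n$ vertices have path number at most $cn+o(n)$.
Given a connected graph $G$ on $n$ vertices, take $m$ copies of $G$ and join a new vertex to one vertex in each copy.
At most $m/2$ paths of a decomposition pass through the new vertex, so $m\,\pn(G)\le cmn+o(m)+m/2$.
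Hence $\pn(G)\le cn+1/2$, which for $c=1/2$ is the conjecture itself.

Theorem~\ref{thm:leaf} also points to the next obstacle.
Replacing $1/10$ by any smaller constant would prove Conjecture~\ref{conj:gallai} for all graphs of even order with six even vertices, as one sees by attaching a leaf to one of these vertices.
We do not know how to settle this case, even when $\EV(G)$ is isomorphic to $K_6$.
It is a natural first step towards the bound $4n/7$ for connected graphs other than $K_3$, $K_5$, and $K_5$ minus an edge.

\begin{thebibliography}{99}

\bibitem{BBB} A.~Blanch\'e, M.~Bonamy, and N.~Bonichon, Gallai's path decomposition in planar graphs, arXiv:2110.08870, 2021.

\bibitem{BP} M.~Bonamy and T.~J. Perrett, Gallai's path decomposition conjecture for graphs of small maximum degree, \emph{Discrete Math.} 342 (2019), 1293--1299.

\bibitem{BCS} F.~Botler, R.~Cano, and M.~Sambinelli, On computing the path number of a graph, in \emph{Proceedings of LAGOS 2019}, Electron. Notes Theor. Comput. Sci. 346, 2019.

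\bibitem{BS} F.~Botler and M.~Sambinelli, Towards Gallai's path decomposition conjecture, \emph{J. Graph Theory} 97 (2021); arXiv:1911.04546.

\bibitem{BSCL} F.~Botler, M.~Sambinelli, R.~S. Coelho, and O.~Lee, On Gallai's and Haj\'os' Conjectures for graphs with treewidth at most 3, arXiv:1706.04334, 2017.

\bibitem{CFZ} Y.~Chu, G.~Fan, and C.~Zhou, Path decompositions of triangle-free graphs, \emph{Discrete Math.} 345 (2022).

\bibitem{CW} Y.~Chu and Y.~Wang, Path decompositions of Eulerian graphs, arXiv:2510.12806, 2025.

\bibitem{DK} N.~Dean and M.~Kouider, Gallai's conjecture for disconnected graphs, \emph{Discrete Math.} 213 (2000), 43--54.

\bibitem{Donald} A.~Donald, An upper bound for the path number of a graph, \emph{J. Graph Theory} 4 (1980), 189--201.

\bibitem{Fan} G.~Fan, Path decompositions and Gallai's conjecture, \emph{J. Combin. Theory Ser. B} 93 (2005), 117--125.

\bibitem{GGKO} A.~Gir\~ao, B.~Granet, D.~K\"uhn, and D.~Osthus, Path and cycle decompositions of dense graphs, \emph{J. London Math. Soc.} 104 (2021); arXiv:1911.05501.

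\bibitem{Lovasz} L.~Lov\'asz, On covering of graphs, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, 1968, 231--236.

\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Pyber} L.~Pyber, Covering the edges of a connected graph by paths, \emph{J. Combin. Theory Ser. B} 66 (1996), 152--159.

\bibitem{Yan} L.~Yan, \emph{On path decompositions of graphs}, Ph.D. thesis, Arizona State University, 1998.

\bibitem{ZLH} J.~Zhang, Q.~Liu, and Y.~Hong, Gallai's path decomposition conjecture for $K_5$-minor-free graphs, arXiv:2611.21673, 2026.

\end{thebibliography}

\end{document}
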